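\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gon}{\operatorname{gon}}

\title[The Fermat quotients with trivial automorphism group]{The Fermat quotients with trivial automorphism group:\\ classification and gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

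\begin{document}

\begin{abstract}
We determine all quotients of Fermat curves by groups of automorphisms
that have trivial geometric automorphism group. They are the quotients
$D_n=F_n/S_3$ with $n\ge9$, and a family of metacyclic quotients
$C_{r,s}$ indexed by the pairs $r>s\ge1$ with $r\not\equiv s\pmod3$ and
$r^2+rs+s^2\ge19$. All of them are defined over $\Q$ and have Jacobians
with complex multiplication. We compute the gonality of each curve
exactly and decide which Jacobians are simple.

The list contains explicit curves of genus four. The number of genera
up to $x$ that occur in it is asymptotic to $c\,x/\sqrt{\log x}$, and
the number of its members of a single genus is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Question~6.2 of Moonen and Oort \cite{MO} asks whether a curve of genus
at least four can have a Jacobian with complex multiplication (CM) and
no automorphism other than the identity. Bouchet, Hanselman, Pieper and
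Schiavone showed that such curves exist in genus four, among the fibres
of a family over a Shimura curve \cite{BHPS}. Tafazolian \cite{Taf} then
found explicit examples of unbounded genus among the quotients of the
Fermat curves
\[
 F_n:\ X^n+Y^n+Z^n=0 .
\]
He proved that $D_n=F_n/S_3$ has trivial automorphism group when
$n\ge11$ is prime to six. He proved the same for a metacyclic quotient
$C_p$ of $F_p$ when $p\equiv1\pmod3$ is a prime and $p\ge19$, and he
gave a lower bound for the gonality of $C_p$. Here we remove the
arithmetic hypotheses from both results, show that no further quotient
has this property, and replace the bound by an exact formula.

By a \emph{Fermat quotient} we mean a smooth projective curve $F_n/G$,
where $n$ is any degree and $G$ is any finite group of automorphisms of
$F_n$. Automorphism groups, isomorphisms and gonality are taken over $\C$.

Call a pair of integers $(r,s)$ \emph{admissible} if $r>s\ge1$ and
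$r\not\equiv s\pmod3$. For such a pair put
\[
 N=r^2+rs+s^2,\qquad d=\gcd(r,s),\qquad n=N/d .
\]
Let $\tau(X:Y:Z)=(Y:Z:X)$. Let $H_{r,s}$ be the group of diagonal
automorphisms of $F_n$ that fix the function
$X^{r/d}Y^{s/d}Z^{-(r+s)/d}$ and its two conjugates under $\tau$. It is
cyclic of order $N/d^2$. Define
\[
 Y_{r,s}=F_n/H_{r,s},\qquad C_{r,s}=Y_{r,s}/\langle\tau\rangle .
\]
When $N=p$ is prime, $C_{r,s}$ is the curve $C_p$ of \cite{Taf}, whose
Jacobian was studied by Carocca, Lange and Rodr\'iguez \cite{CLR}.

\begin{introthm}[Classification]\label{thm:A}
A Fermat quotient has trivial automorphism group if and only if it is
isomorphic to one of the following curves.
\begin{enumerate}
\item The curve $D_n$ with $n\ge9$. Its genus is the integer nearest to
$(n-3)^2/12$.
\item The curve $C_{r,s}$ with $(r,s)$ admissible and $N\ge19$. Its
genus is $(N-3d+2)/6$.
\end{enumerate}
These curves are defined over $\Q$ and their Jacobians have CM. The
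Jacobian is absolutely simple exactly for $D_9$, for $D_{11}$, and for
the $C_{r,s}$ with $N$ prime.
\end{introthm}

The conditions $n\ge9$ and $N\ge19$ say only that the genus is at least
three. Simplicity was known for $C_p$ \cite[Theorem~1]{CLR} and for
$D_{11}$ \cite[Proposition~4.1]{Taf}, where it is credited to Tzermias.

\begin{introthm}[Gonality]\label{thm:B}
For the curves of Theorem~\ref{thm:A},
\[
 \gon(D_n)=\Bigl\lfloor\frac n3\Bigr\rfloor,\qquad
 \gon(C_{r,s})=\min\Bigl\{r,\ \Bigl\lceil\frac{2r+4s-4}{3}\Bigr\rceil\Bigr\},
\]
with the two exceptions $\gon(C_{4,2})=3$ and $\gon(C_{6,2})=5$.
\end{introthm}

For prime $N$ the bound in \cite[Theorem~B]{Taf} is
$\lceil(r+s)/3\rceil$. For large $N$ the true value exceeds it by a
factor between about $3/2$ and $12/5$, depending on $s/r$.

Let $\mathcal G$ be the set of genera of the curves in
Theorem~\ref{thm:A}.

\begin{introcor}\label{cor:C}
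\leavevmode
\begin{enumerate}
\item The set $\mathcal G$ contains every $g$ with $3\le g\le28$ except
$g=9$.
\item As $x\to\infty$,
\[
 \#\{g\in\mathcal G:g\le x\}\sim\frac{8\pi^2c_0}{9}\,\frac{x}{\sqrt{\log x}},
 \qquad
 c_0^2=\frac{2}{9\sqrt3}\prod_{\substack{\ell\text{ prime}\\ \ell\equiv2\ (3)}}(1-\ell^{-2}).
\]
\item The number of pairwise nonisomorphic curves of genus $g$ over
$\Q$ with CM Jacobian and trivial automorphism group is not bounded
independently of $g$.
\end{enumerate}
\end{introcor}

The families of \cite{Taf} reach about $3x/\log x$ genera up to $x$,
and they miss genus four. The existence proof in \cite{BHPS} does not
identify an individual CM curve. Theorem~\ref{thm:A} gives two explicit
curves of genus four, namely $C_{4,2}$ and $D_{10}$. The second has the
affine model
\begin{equation}\label{eq:D10}
 10v^3+5(3u^2-12u+5)v^2-10(4u^3-10u^2+6u-1)v
 -2u^5+25u^4-50u^3+35u^2-10u+1=0 .
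\end{equation}
We do not know whether a CM curve with trivial automorphism group
exists in every genus $g\ge3$. Part~(2) shows that Fermat quotients
reach only a set of genera of density zero.

The proof for $D_n$ in \cite{Taf} rests on Lim's description of the
endomorphisms of Fermat Jacobians, which requires $\gcd(n,6)=1$. We use
the gonality pencil instead. A vector bundle argument going back to
Lazarsfeld \cite{Laz} shows that this pencil is unique for $n\ge10$.
For $n\ge12$ it forces every automorphism to be an affine substitution
in the symmetric coordinates. The same vector bundle argument, followed
by an enumeration of short vectors in a hexagonal lattice, gives the
gonality of $C_{r,s}$.

For the automorphisms of $C_{r,s}$ we find one CM type that occurs only
once in the Jacobian. Every automorphism then descends to a quotient of
prime power level, where it is controlled by orders of vanishing at a
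cusp. The comparison of CM types through Bernoulli numbers is the
method of Koblitz and Rohrlich \cite{KR}, extended to all degrees by
Aoki \cite{Aoki}. We give a direct proof of the case we need. From
\cite{Taf} we take the symmetric coordinates, the Schur differentials,
and the use of roots of unity and of vanishing orders. We also quote
from that paper the single case $n=11$.

\section{Quotients of Fermat curves}\label{sec:quot}

\subsection{Characters and cohomology}
Let $A_n$ be the group of diagonal automorphisms of $F_n$. For $n\ge4$
one has $\Aut(F_n)=A_n\rtimes S_3$ \cite{Tz}. Put
\[
 L=\{z\in\Z^3:z_1+z_2+z_3=0\}.
\]
The cyclic shift, also written $\tau$, makes $L$ a free module of rank
one over $\Z[\tau]\cong\Z[\zeta_3]$. The character group of $A_n$ is
$\frac1nL/L$, where $z/n$ is the character by which $A_n$ acts on
$X^{z_1}Y^{z_2}Z^{z_3}$. We view its elements as triples in $\Q/\Z$
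with sum zero.

For a subgroup $\Xi$ of $\frac1nL/L$, let $Y_\Xi$ be the quotient of
$F_n$ by the common kernel of the characters in $\Xi$. It is the
abelian cover of the line $F_1$ with character group $\Xi$, and it does
not depend on $n$. The points above $XYZ=0$ are called \emph{cusps}.
The cover is unramified elsewhere.

Suppose that $\Xi$ is $\tau$-stable of order $N$. Since $\Z[\tau]$ is a
principal ideal domain, $\Xi$ is the $\mathfrak a$-torsion of
$L\otimes\Q/\Z$ for an ideal $\mathfrak a$ of norm $N$. Thus
$\Xi=\frac1NM/L$ with $M=\bar{\mathfrak a}L$. After a permutation of
the coordinates, $M$ is spanned by the cyclic shifts of a vector
$(r,s,-r-s)$ with $r\ge s\ge0$, and $N=r^2+rs+s^2$. We then write
$\Xi=\Xi_{r,s}$. The following facts are immediate.
\begin{enumerate}
\item[(a)] The exponent of $\Xi$ is $N/d$, where $d=\gcd(r,s)$. The
image of $\Xi$ in each coordinate has order $N/d$, and this is the
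ramification index of $Y_\Xi\to F_1$ at each cusp.
\item[(b)] The group $\Xi$ is stable under a transposition if and only
if $\mathfrak a=\bar{\mathfrak a}$, that is, if and only if $s=0$ or
$r=s$.
\item[(c)] The shift $\tau$ fixes a nonzero element of $\Xi$, or of its
dual, if and only if $3\mid N$, that is, if and only if
$r\equiv s\pmod3$.
\end{enumerate}
For admissible $(r,s)$ the curve $Y_\Xi$ is $Y_{r,s}$.

The space $H^1(F_n,\C)$ is a direct sum of eigenlines $V_\chi$, one for
each $\chi\in\frac1nL/L$ with no zero entry \cite{KR}. Suppose that
$\chi=(a,b,c)/n$ with $a,b,c>0$ and $a+b+c=n$. Then $V_\chi$ is spanned
by the holomorphic form
\[
 \omega_{a,b,c}=\Res\frac{X^{a-1}Y^{b-1}Z^{c-1}\,\Omega_0}{X^n+Y^n+Z^n},
 \qquad \Omega_0=X\,dY\wedge dZ+Y\,dZ\wedge dX+Z\,dX\wedge dY .
\]
It vanishes to order $a-1$ at the cusps on $X=0$, and a permutation
$\sigma$ carries it to $\sgn(\sigma)\,\omega_{\sigma(a,b,c)}$. The other
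lines are the complex conjugates of these.

Taking invariants, we see that the cohomology of $D_n$ or $C_{r,s}$ is
a direct sum of lines $W_\chi$ indexed by orbits. For $D_n$ these are
the $S_3$-orbits of triples with distinct nonzero entries. For
$C_{r,s}$ they are the $\tau$-orbits of triples in $\Xi_{r,s}$ with
nonzero entries. So $g(D_n)$ is the number of partitions of $n-6$ into
at most three parts, which is the integer nearest to $(n-3)^2/12$.
By~(a) and~(c),
\[
 2g(Y_{r,s})=N-1-3(d-1),\qquad g(C_{r,s})=\frac{N-3d+2}{6}.
\]
The groups defining these curves are Galois stable, so the curves are
defined over $\Q$. Their Jacobians are isogeny factors of Fermat
Jacobians, so they have CM.

For $x\in\Q/\Z$ put $B_1(x)=\langle x\rangle-\frac12$ if $x\ne0$, where
$\langle x\rangle$ is the fractional part, and put $B_1(0)=0$. The
\emph{type} of $\chi$ is the function
\[
 \theta_\chi(t)=B_1(t\chi_1)+B_1(t\chi_2)+B_1(t\chi_3),\qquad t\in(\Z/n\Z)^\times .
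\]
Its value is $-\frac12$ if $W_{t\chi}$ is holomorphic and $\frac12$
otherwise. Let $\sigma_t$ be the automorphism $\zeta_n\mapsto\zeta_n^t$
of $\Q(\zeta_n)$.

\begin{lemma}\label{lem:type}
Let $\varepsilon$ be an endomorphism of the rational Hodge structure
$H^1$ of $D_n$ or $C_{r,s}$. Then $\varepsilon W_\chi$ lies in the sum
of the lines $W_{\chi'}$ with $\theta_{\chi'}=\theta_\chi$. If
$\varepsilon$ acts on $W_\chi$ by a scalar $\lambda$, then
$\lambda\in\Q(\zeta_n)$ and $\varepsilon$ acts on $W_{t\chi}$ by
$\sigma_t(\lambda)$.
\end{lemma}

\begin{proof}
The lines are defined over $\Q(\zeta_n)$. The action of $\sigma_t$ on
coefficients commutes with $\varepsilon$ and sends $W_\chi$ to
$W_{t\chi}$. This gives the second assertion. It also shows that if
$\varepsilon$ has a nonzero component from $W_\chi$ to $W_{\chi'}$,
then it has one from $W_{t\chi}$ to $W_{t\chi'}$ for every $t$. These
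two lines then have the same Hodge type.
\end{proof}

\subsection{Reduction to the two families}

\begin{proposition}\label{prop:reduction}
A Fermat quotient with trivial automorphism group is isomorphic to one
of the curves listed in Theorem~\ref{thm:A}.
\end{proposition}

\begin{proof}
Let $F_n/G$ be such a quotient. Its genus is at least three, so
$n\ge4$. Write $F_n/(G\cap A_n)=Y_\Xi$, and put
\[
 A=A_n/(G\cap A_n),\qquad \Gamma=G/(G\cap A_n).
\]
The group $\Gamma$ embeds in $S_3$, and $F_n/G=Y_\Xi/\Gamma$. The
subgroup $A^\Gamma$ centralizes $\Gamma$ and meets it trivially, so it
acts faithfully on the quotient. Hence $A^\Gamma=0$.

If $|\Gamma|\le2$, then $\Gamma$ centralizes one of the three inertia
groups in $A$, which must be trivial. The cover $Y_\Xi\to F_1$ then has
at most two branch points, and $Y_\Xi$ is rational. This is impossible.
So $\Xi$ is $\tau$-stable, and we may assume that $\Xi=\Xi_{r,s}$.

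Let $|\Gamma|=3$. By~(c), $3\nmid N$. Thus $\Gamma$ is a Sylow subgroup
of $A\rtimes\langle\tau\rangle$, and we may take
$\Gamma=\langle\tau\rangle$. If $s=0$, a transposition acts
nontrivially on the quotient. Hence $(r,s)$ is admissible and the
quotient is $C_{r,s}$.

Let $|\Gamma|=6$. By~(b), $s=0$ or $r=s$. If $r=s$, the automorphism
$(\zeta_3X:Y:Z)$ of $F_{3r}$ multiplies $XYZ^{-2}$ and its conjugates
by $\zeta_3$. It gives a nonzero element of $A^\Gamma$. Therefore
$s=0$, $Y_\Xi=F_r$, and $\Gamma$ is a complement to $A_r$ in
$A_r\rtimes S_3$. Consider the exact sequence
\[
 0\to\Z/r\Z\to(\Z/r\Z)^3\to A_r\to0 .
\]
The restriction $H^i(S_3,\Z/r\Z)\to H^i(S_2,\Z/r\Z)$ is bijective for
$i=1,2$. By Shapiro's lemma, $H^1(S_3,A_r)=0$. So $\Gamma$ is conjugate
to the standard $S_3$ and the quotient is $D_r$.

The lower bounds in Theorem~\ref{thm:A} follow from the genus formulas.
\end{proof}

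\subsection{Functions of low degree}
The next lemma is a standard application of Bogomolov's inequality. See
\cite{Laz} for the method.

\begin{lemma}\label{lem:pencil}
Let $\phi$ be a nonconstant function on $F_n$ of degree $\delta<n^2/4$.
Then $\phi=P/Q$, where $P,Q$ are coprime forms of a degree $e$ with
\[
 e<n/2,\qquad e(n-e)\le\delta .
\]
If $\phi$ is invariant under a group $G\subset A_n\rtimes S_3$, then
$P$ and $Q$ are semi-invariant under $G$ with the same character.
\end{lemma}

\begin{proof}
The two sections defining $\phi$ give a surjection
$\mathcal O_{\PP^2}^2\to\phi^*\mathcal O(1)$. Its kernel $\mathcal E$
is a vector bundle of rank two on $\PP^2$ with $c_1=-n$ and
$c_2=\delta$. Since $c_1^2>4c_2$, it is not semistable \cite{Bog}. So
there is a nonzero map $\mathcal O(-e)\to\mathcal E$ with $e<n/2$. Its
composite with $\mathcal E\subset\mathcal O^2$ is a pair of forms of
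degree $e$ giving a relation between the two sections. As $e<n$, this
expresses $\phi$ as $P/Q$. Remove any common factor. By B\'ezout's
theorem the common zeros of $P$ and $Q$ on $F_n$ form a divisor of
degree at most $e^2$. Hence $\delta\ge en-e^2$.

If also $\phi=P'/Q'$ with forms of degree $e$, then $PQ'-P'Q$ has
degree less than $n$ and vanishes on $F_n$. It is therefore zero, and
$(P',Q')$ is a scalar multiple of $(P,Q)$. This proves the last
assertion.
\end{proof}

\section{The symmetric quotients}\label{sec:sym}

\subsection{The gonality pencil}
Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $X,Y,Z$.
As in \cite[\S2]{Taf}, put $u=e_2/e_1^2$ and $v=e_3/e_1^3$. By Waring's
formula, $(X^n+Y^n+Z^n)/e_1^n=R_n(u,v)$, where
\begin{equation}\label{eq:waring}
 R_n(u,v)=\sum_{2i+3j\le n}(-1)^i\,
 \frac{n\,(n-i-2j-1)!}{(n-2i-3j)!\;i!\;j!}\,u^iv^j .
\end{equation}
For $n=10$ this is \eqref{eq:D10}. The functions $X/e_1,Y/e_1,Z/e_1$
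are the roots of $T^3-T^2+uT-v$, so $\C(D_n)=\C(u,v)$. The polynomial
$R_n$ is irreducible, since a factorization would give one of the
Fermat polynomial. Hence $u$ has degree $\deg_vR_n=\lfloor n/3\rfloor$.

\begin{proposition}\label{prop:gonD}
If $n\ge9$, then $\gon(D_n)=\lfloor n/3\rfloor$. If $n\ge10$, every
function of this degree is a M\"obius transform of $u$.
\end{proposition}

\begin{proof}
Let $\phi$ be a nonconstant function on $D_n$ of degree
$\delta\le n/3$. If $n=9$, assume that $\delta\le2$. On $F_n$ the
degree of $\phi$ is $6\delta<n^2/4$, and $6\delta<3(n-3)$.
Lemma~\ref{lem:pencil} therefore gives $e\le2$. The semi-invariants of
$S_3$ of degree one or two are the multiples of $e_1$ and the
combinations of $e_1^2$ and $e_2$. So $\phi$ is a M\"obius transform
of $u$. Both assertions follow.
\end{proof}

Give $u$ weight two and $v$ weight three. An invariant differential on
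$F_n$ is the residue attached to an alternating form of degree $n-3$.
Dividing this form by $(X-Y)(X-Z)(Y-Z)e_1^{n-6}$, we find
\[
 H^0(D_n,\Omega^1)=\{S(u,v)\,\omega_0:\ S\text{ has weight at most }n-6\}
\]
for a fixed differential $\omega_0$. If $a>b>c>0$ and $a+b+c=n$, the
line $W_{(a,b,c)/n}$ corresponds to the Schur polynomial of the
partition $(a-3,b-2,c-1)$, evaluated at $(e_1,e_2,e_3)=(1,u,v)$. We
denote this polynomial by $s_{abc}$.

Let $n\ge10$. For $0\le j\le(n-6)/3$ put
\[
 a_j=\Bigl\lfloor\frac{n-6-3j}{2}\Bigr\rfloor,\qquad
 \mathcal U_j=\bigoplus_{l\le j}v^l\,\C[u]_{\le a_l}\,\omega_0 .
\]

\begin{lemma}\label{lem:triangular}
Let $n\ge10$ and $\beta\in\Aut(D_n)$. Then $\beta^*u=\bar\beta(u)$ for
a M\"obius transformation $\bar\beta$, with denominator $\ell(u)$ say.
Each $\mathcal U_j$ is stable under $\beta^*$, and
\[
 \beta^*\omega_0=h(u)\,\omega_0,\qquad \beta^*v=f_1(u)v+f_0(u)
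\]
with $h,f_0,f_1\in\C(u)$. For each $j$ the function
$hf_1^{\,j}\ell^{-a_j}$ is constant.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:gonD}. The
powers $v^l$ with $l\le(n-6)/3$ are independent over $\C(u)$, and the
$a_l$ are strictly decreasing. It follows that $\mathcal U_j$ is the
sum of all subspaces of $H^0(D_n,\Omega^1)$ of the form
$\C[u]_{\le a_j}\,\eta$. Since
\[
 \C[\bar\beta(u)]_{\le a}=\ell^{-a}\,\C[u]_{\le a},
\]
these subspaces are permuted by $\beta^*$. So $\mathcal U_j$ is stable.
The cases $j=0,1$ give the two formulas. The action on
$\mathcal U_j/\mathcal U_{j-1}$ shows that multiplication by
$hf_1^{\,j}\ell^{-a_j}$ preserves $\C[u]_{\le a_j}$. Hence this
function is constant.
\end{proof}

\subsection{The automorphism group}

\begin{proposition}\label{prop:autD}
If $n\ge9$, then $\Aut(D_n)=\{1\}$.
\end{proposition}

\begin{proof}[Proof for $n\ge12$]
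Let $\beta\in\Aut(D_n)$. Lemma~\ref{lem:triangular} applies with
$j=0,1,2$ and shows that $\ell^{\,a_0-2a_1+a_2}$ is constant. The
differences $a_0-a_1$ and $a_1-a_2$ are $1$ and $2$ in some order. So
$\ell$ is constant, and so are $h$ and $f_1$. Applying $\beta^*$ to
$v\omega_0$, we see that $f_0$ is a polynomial. Applying it to
$u^{a_1}v\omega_0$ and to $u^{a_2}v^2\omega_0$, we get
$\deg f_0\le a_0-a_1$ and $\deg f_0\le a_1-a_2$. Thus
\[
 \beta^*u=\alpha u+b_0,\qquad \beta^*v=\gamma v+b_1u+b_2
\]
with constant coefficients. This substitution does not raise weights,
so it multiplies the irreducible polynomial $R_n$ by a constant.

Let $R'$ and $R''$ be the parts of $R_n$ of weights $n$ and $n-1$. For
every $l\ge8$ the equation $2i+3j=l$ has at least two solutions in
nonnegative integers, and consecutive solutions differ by $(3,-2)$. All
the coefficients in \eqref{eq:waring} are nonzero. So the terms of
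weight $n$ give $\alpha^3=\gamma^2$. Write $\alpha=c^2$ and
$\gamma=c^3$. Then $R_n$ is multiplied by $c^n$, and the terms of
weight $n-1$ give
\[
 c^{n-1}R''+b_1c^{n-3}\,u\,\frac{\partial R'}{\partial v}=c^nR'' .
\]
By \eqref{eq:waring}, the coefficient of $u^iv^j$ in
$u\,\partial R'/\partial v$ is $-i/(i+j)$ times its coefficient in
$R''$. This ratio is different for different solutions of
$2i+3j=n-1$. So the two polynomials are linearly independent, and we
get $c=1$ and $b_1=0$. Now $\beta$ is a translation of the
$(u,v)$-plane. It has finite order, so it is the identity.
\end{proof}

\begin{proof}[Proof for $n=9,10,11$]
The case $n=11$ is contained in \cite[Theorem~A]{Taf}, which states
that $\Aut(D_n)=\{1\}$ for $n\ge11$ prime to six.

Let $n=9$ and $\chi=(1,2,6)/9$. The cohomology is the sum of the six
lines $W_{t\chi}$. They are holomorphic for $t=1,2,5$, with Schur
polynomials
\[
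 s_{621}=1-2u+v,\qquad s_{432}=v,\qquad s_{531}=u-v .
\]
The set $\{1,2,5\}$ has trivial stabilizer in $(\Z/9\Z)^\times$, so the
six types are distinct. By Lemma~\ref{lem:type}, the endomorphism
algebra of the Jacobian embeds in $\Q(\zeta_9)$ through its action on
$W_\chi$. Hence $\Aut(D_9)\subset\mu_{18}$. An element of order two
would act by $-1$ and make $D_9$ hyperelliptic, contrary to
Proposition~\ref{prop:gonD}. An element of order three would have the
same eigenvalue on $W_{2\chi}$ and $W_{5\chi}$, so it would fix $u/v$.
But $R_9$ has total degree four and $R_9(0,0)=1$. So $u/v$ has degree
four, which is not divisible by three.

Let $n=10$ and $\beta\in\Aut(D_{10})$. The Schur polynomials are
\[
 s_{721}=1-3u+u^2+2v,\quad s_{541}=u^2-v,\quad
 s_{631}=u-u^2-v,\quad s_{532}=v .
\]
For the first two triples $W_{t\chi}$ is holomorphic when $t=1,3$. For
the last two it is holomorphic when $t=1,7$. By Lemma~\ref{lem:type},
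$\beta^*$ preserves the plane spanned by each pair. These planes meet
$\mathcal U_0$ in the lines spanned by $(1-3u+3u^2)\omega_0$ and
$(u-u^2)\omega_0$. By Lemma~\ref{lem:triangular}, $\bar\beta$ preserves
the pair of roots of each of these quadratics.

In the coordinate $x=2u-1$ the two pairs are $\{\pm1\}$ and
$\{\pm i/\sqrt3\}$. The map $\bar\beta$ commutes with $x\mapsto-x$,
which is the only involution interchanging the points of each pair. So
it is $x\mapsto cx$ or $x\mapsto c/x$. The first pair gives $c=\pm1$,
and the second then excludes $c/x$. Thus $\bar\beta(u)$ is $u$ or
$1-u$, and $f_1$ is constant.

Write $R_{10}=10v^3+c_2v^2+c_1v+c_0$. The sum of the squared
differences of its roots in $v$ is a constant multiple of
\[
 I(u)=c_2^2-30c_1=25\,(9u^4-24u^3+54u^2-48u+13).
\]
Hence $I(\bar\beta(u))=f_1^2I(u)$. The roots of $I$ have mean $2/3$, so
$\bar\beta(u)\ne1-u$. Therefore $\bar\beta(u)=u$ and $f_1^2=1$. Now
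$\beta$ is an automorphism of a triple cover, so $f_1^3=1$. Thus
$f_1=1$, and $f_0=0$ because $\beta$ has finite order.
\end{proof}

\section{Automorphisms of the metacyclic quotients}\label{sec:meta}

In this section and the next, $(r,s)$ is admissible with $N\ge19$. We
write $C=C_{r,s}$, $\Xi=\Xi_{r,s}$ and $n=N/d$. Note that $3\nmid n$.

The ideal $\mathfrak a$ of $\Xi$ is not equal to its conjugate. Choose
a prime ideal $\mathfrak p$ with
\[
 j=v_{\mathfrak p}(\mathfrak a)>v_{\bar{\mathfrak p}}(\mathfrak a).
\]
Its norm is a prime $p\equiv1\pmod3$. Put $q=p^j$. This is the exact
power of $p$ dividing $n$. The $\mathfrak p^j$-torsion subgroup $\Xi'$
of $\Xi$ is cyclic of order $q$, with a generator
\[
 \chi_0=(1,k,k^2)/q,\qquad k^2+k+1\equiv0\pmod q .
\]
The $p$-primary part of $\Xi$ is the direct sum of $\Xi'$ and a group
killed by $q/p$. So if $\chi\in\Xi$ has order divisible by $q$, then
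\begin{equation}\label{eq:ppart}
 \chi_i=\frac{a_i}{q}+y_i,\qquad p\nmid a_1,\qquad
 a_i\equiv a_1k^{i-1}\pmod p,
\end{equation}
where $y_i$ has an order $m_i$ prime to $3p$, and $y_1+y_2+y_3=0$.

\subsection{A type that occurs once}

\begin{lemma}\label{lem:isolated}
If $\chi\in\Xi$ and $\theta_\chi=\theta_{\chi_0}$, then $\chi$ is a
cyclic shift of $\chi_0$.
\end{lemma}

\begin{proof}
Let $\psi$ be an odd Dirichlet character modulo $q$ with $\psi(k)=1$.
For $x\in\frac1n\Z/\Z$, let $c_\psi(x)$ be the mean of
$\bar\psi(t)B_1(tx)$ over $t\in(\Z/n\Z)^\times$. The conductor of
$\psi$ is a positive power of $p$. Hence
$c_\psi(1/q)=B_{1,\bar\psi}/\varphi(q)$, and this is nonzero because
$\psi$ is odd. The hypothesis gives
\begin{equation}\label{eq:fourier}
 c_\psi(\chi_1)+c_\psi(\chi_2)+c_\psi(\chi_3)=3c_\psi(1/q)\ne0 .
\end{equation}

Let $\psi_1$ be a faithful character of the cyclic group
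$(\Z/q\Z)^\times/\langle k\rangle$. It is odd and has conductor $q$.
If the order of $\chi$ were not divisible by $q$, the left side of
\eqref{eq:fourier} would vanish for $\psi_1$. So \eqref{eq:ppart}
holds.

The distribution relation for $B_1$ and M\"obius inversion give
\[
 \sum_{y\text{ of order }m}B_1(x+y)=\sum_{e\mid m}\mu(m/e)B_1(ex).
\]
Averaging first over $t$ modulo $m_i$, we can therefore write
\eqref{eq:fourier} as
\begin{equation}\label{eq:three}
 \sum_{i=1}^3\psi(a_i)E_\psi(m_i)=3,\qquad
 E_\psi(m)=\frac1{\varphi(m)}\sum_{e\mid m}\mu(m/e)\psi(e).
\end{equation}
The function $E_\psi$ is multiplicative, and
$|E_\psi(\ell^a)|=|\psi(\ell)-1|/\varphi(\ell^a)$ for primes
$\ell\ne p$ and $a\ge1$.

There is an odd character $\psi_2$ modulo $p$ with $\psi_2(k)=1$ and
$\operatorname{Re}\psi_2(2)\ge0$. Indeed, if $2$ does not lie in the
subgroup $\langle-1,k\rangle$ of $(\Z/p\Z)^\times$, the values at $2$
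of the odd characters trivial on $k$ have sum zero. Otherwise $p$
divides $2^6-1$. Then $p=7$, and $2\in\langle k\rangle$, so any such
character will do.

Write $E=E_{\psi_2}$. We have $|E(2)|\le\sqrt2$, and
$|E(m)|\le\sqrt2/2$ for every $m>2$ prime to $3p$. By \eqref{eq:ppart}
the three values $\psi_2(a_i)$ are equal, so
\[
 |E(m_1)+E(m_2)+E(m_3)|=3 .
\]
If one of the $m_i$ exceeds two, then at least two of them do, since
$y_1+y_2+y_3=0$. The left side is then at most $2\sqrt2<3$. If the
$m_i$ are $2,2,1$ in some order, the left side is
$|2\psi_2(2)-1|\le\sqrt5$. The only remaining case is
$m_1=m_2=m_3=1$.

Now \eqref{eq:three} for $\psi_1$ gives $\psi_1(a_i)=1$. So each $a_i$
lies in $\langle k\rangle$. This group injects into $(\Z/p\Z)^\times$,
and \eqref{eq:ppart} gives $\chi=a_1\chi_0$.
\end{proof}

\subsection{Descent to prime power level}
Put $C'=Y_{\Xi'}/\langle\tau\rangle$. Its genus is $g'=(q-1)/6$. Let
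$\pi:C\to C'$ be the natural map. The cover $Y_\Xi\to C'$ is Galois
with group $B\rtimes\langle\tau\rangle$, where $B$ is the group of
$Y_\Xi\to Y_{\Xi'}$. The order of $B$ is prime to three, so $B^\tau=0$.

Let $W\subset H^0(C',\Omega^1)$ be the sum of the holomorphic lines
$W_{t\chi_0}$ with $t$ prime to $p$. It has dimension $\varphi(q)/6$.
We regard it also as a space of differentials on $C$.

\begin{lemma}\label{lem:descent}
Every $\beta\in\Aut(C)$ acts on $W$ by a scalar $\pm1$. There is
$\beta'\in\Aut(C')$ with $\pi\beta=\beta'\pi$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:type} and~\ref{lem:isolated}, $\beta^*$ acts on
$W_{\chi_0}$ by a root of unity $\lambda$. This number is fixed by
$\sigma_t$ whenever $t$ reduces to an element of $\langle k\rangle$
modulo $q$. So $\lambda$ lies in $\Q(\zeta_q)$ and is fixed by
$\zeta_q\mapsto\zeta_q^k$. As $k\not\equiv1\pmod p$, we get
$\lambda=\pm1$. By Lemma~\ref{lem:type}, $\beta^*=\lambda$ on $W$.

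If $q=7$, then $C'$ has genus one and $W=H^0(C',\Omega^1)$. So
$\pi\beta$ and $\pm\pi$ differ by a translation.

Let $q\ge13$, so that $\dim W\ge2$. Let $x$ be the ratio of two
independent forms in $W$. It is fixed by $\beta$. The functions
$\eta/dx$ with $\eta\in W$ generate a subfield of $\C(C')$ that
contains $x$ and is stable under $\beta^*$. Every form in $W$ comes
from the corresponding curve, whose genus is thus at least
$\varphi(q)/6$. If the subfield were proper, Riemann--Hurwitz would
give
\[
 \frac{q-1}{6}-1\ge2\Bigl(\frac{\varphi(q)}6-1\Bigr).
\]
Since $\varphi(q)\ge6q/7$, this forces $q\le7$. So $\C(C')$ is stable
under $\beta^*$.
\end{proof}

The curve $Y_{\Xi'}$ has three cusps, which are permuted by $\tau$. So
$C'$ has a single cusp $P_0$, and $F_q\to C'$ is unramified above it.
Suppose that $(a,b,c)/q$ generates $\Xi'$, with $a,b,c>0$ and
$a+b+c=q$. Then $a,b,c$ are distinct. The corresponding form in $W$
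pulls back to $\omega_{a,b,c}+\omega_{b,c,a}+\omega_{c,a,b}$, so
\begin{equation}\label{eq:order}
 \text{its order at }P_0\text{ is }\min(a,b,c)-1 .
\end{equation}

\begin{lemma}\label{lem:cusp}
The automorphism $\beta'$ fixes $P_0$.
\end{lemma}

\begin{proof}
Suppose first that $q\ge19$. After permuting the coordinates,
$\Xi'=\Xi_{r',s'}$ with $q=r'^2+r's'+s'^2$. The vector
\[
 z=(r'-s',\ r'+2s',\ -2r'-s')
\]
is the difference of $(r',s',-r'-s')$ and one of its shifts. So $z/q$
generates $\Xi'$. The entries of $z$ are congruent to one another and
nonzero modulo three, and their absolute values are at most
$2\sqrt q$. For one choice of sign, the triple
$(a,b,c)=\frac13\bigl((q,q,q)\pm z\bigr)$ is therefore integral. It
has sum $q$, the class $(a,b,c)/q$ generates $\Xi'$, and
\[
 \min(a,b,c)\ge\frac{q-2\sqrt q}{3}>\frac{q-1}{6}=g' .
\]
By \eqref{eq:order}, a nonzero form in $W$ has a zero of order at least
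$g'$ at $P_0$. It has only $2g'-2$ zeros, so no other zero has this
order. Its divisor is stable under $\beta'$, and hence
$\beta'(P_0)=P_0$.

Now let $q$ be $7$ or $13$. The $p$-primary part of $\Xi$ is then
$\Xi'$. Since $N\ge19$, another prime divides $N$, and $n>q$. By~(a),
$\pi$ has ramification index $n/q>1$ at every point above $P_0$. Let
$P_1$ be any other point of $C'$. The stabilizer in
$B\rtimes\langle\tau\rangle$ of a point of $Y_\Xi$ above $P_1$ meets
$B$ trivially. By Sylow's theorem we can choose this point so that its
stabilizer lies in $\langle\tau\rangle$. Then $\pi$ is unramified at
its image in $C$. So $P_0$ is the only point of $C'$ with no unramified
preimage, and it is fixed by $\beta'$.
\end{proof}

\begin{proposition}\label{prop:autC}
The group $\Aut(C)$ is trivial.
\end{proposition}

\begin{proof}
Let $\beta\in\Aut(C)$. We first show that $\beta'=1$. Let $\zeta$ be
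its eigenvalue on the cotangent space at $P_0$. Since $\beta'$ has
finite order, it suffices to prove that $\zeta=1$.

Let $q\ge13$. The least positive residues of $(1,k,k^2)$ and of
$(2,2k,2k^2)$ have sums divisible by $q$ and less than $2q$. So both
sums equal $q$. The minima of the two triples are $1$ and $2$, because
$2k^i\equiv1$ would give $8\equiv1\pmod q$. By \eqref{eq:order}, $W$
contains forms of orders zero and one at $P_0$. Their eigenvalues are
$\zeta$ and $\zeta^2$, and these are equal by Lemma~\ref{lem:descent}.
So $\zeta=1$.

Let $q=7$. Then $\zeta=\pm1$. Suppose that $\zeta=-1$, so that
$\beta'$ has order two. Here $B\ne0$ and $B^\tau=0$, so $Y_\Xi$ is the
Galois closure of $\pi$. Thus $\beta'$ lifts to an automorphism of
$Y_\Xi$ that normalizes $B\rtimes\langle\tau\rangle$. This lift
normalizes the characteristic subgroup $B$, so $\beta'$ lifts to
$Y_{\Xi'}$. After composing with a power of $\tau$, we obtain an
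automorphism of $Y_{\Xi'}$ of even order that fixes a cusp. The
stabilizer of the cusp is cyclic and also contains an element of order
seven. But $Y_{\Xi'}$ is the Klein quartic, and its automorphism group
$\mathrm{PSL}_2(\mathbb F_7)$ has no element of order fourteen.

So $\beta'=1$, and $\beta$ is an automorphism of the cover $\pi$. The
group of such automorphisms is the normalizer of $\langle\tau\rangle$
in $B\rtimes\langle\tau\rangle$, taken modulo $\langle\tau\rangle$. This
is $B^\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The classification follows from Propositions~\ref{prop:reduction},
\ref{prop:autD} and~\ref{prop:autC}. The genera, the field of
definition and the CM were obtained in Section~\ref{sec:quot}. It
remains to decide simplicity.

For $D_9$ we showed that the endomorphism algebra is a field, so the
Jacobian is simple. For $D_{11}$ see \cite[Proposition~4.1]{Taf}. In
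general the lines $W_{t\chi}$ for a fixed $\chi$ span a rational Hodge
substructure of dimension at most $\varphi(n)$. For $n=10$ and $n\ge12$
we have $2g(D_n)>\varphi(n)$, so the Jacobian of $D_n$ is not simple.

If $N$ is prime, the Jacobian of $C_{r,s}$ is simple by
\cite[Theorem~1]{CLR}. This also follows from Lemmas~\ref{lem:type}
and~\ref{lem:isolated}. If $N$ is composite, the $\mathfrak p$-torsion
of $\Xi$ gives a map of degree $N/p>1$ from $C_{r,s}$ to a curve of
genus $(p-1)/6\ge1$. The Jacobian is then not simple.
\end{proof}

\section{Gonality of the metacyclic quotients}\label{sec:gon}

Put $\kappa=\lceil(2r+4s-4)/3\rceil$ and $m=|H_{r,s}|=N/d^2$. Thus
$n=dm$, and $F_n\to C$ has degree $3m$.

\subsection{Two pencils}
Consider the monomials
\[
 U_1=X^{s/d}Z^{(r+s)/d},\qquad U_2=Y^{s/d}X^{(r+s)/d},\qquad
 U_3=Z^{s/d}Y^{(r+s)/d}.
\]
They have no common zero on $F_n$, and $\tau$ permutes them cyclically.
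Their ratios generate the group of $H_{r,s}$-invariant monomials of
degree zero. So they define a morphism $\rho:Y_{r,s}\to\PP^2$ that
embeds the complement of the cusps as a closed curve in the torus
$U_1U_2U_3\ne0$. The degree of the image is $n(r+2s)/(dm)=r+2s$.

\begin{lemma}\label{lem:upper}
\leavevmode
\begin{enumerate}
\item The function $U_1/U_2+U_2/U_3+U_3/U_1$ has degree $r$ on $C$.
\item Every nonconstant quotient of two quadratic forms in the $U_i$
that lie in one eigenspace of $\tau$ has degree at least $\kappa$ on
$C$. Some such quotient has degree $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a cusp of $F_n$ the three terms in (1) have orders $-r/d$, $-s/d$
and $(r+s)/d$, in some order. There are $3n$ cusps, so the degree on
$C$ is $3n(r/d)/(3m)=r$.

For (2), let $T_0,T_1,T_2$ be linear forms in the $U_i$ that
diagonalize $\tau$. The eigenspaces of quadratic forms are
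$\langle T_0^2,T_1T_2\rangle$ and the two obtained by permuting the
indices. Each of these pencils has a base scheme of length four,
supported at two of the three fixed points of $\tau$. Each pair of
fixed points occurs, and all three points lie in the torus. So the
degree on $Y_{r,s}$ is at least $2(r+2s)-4$, and the degree on $C$ is
at least $\kappa$.

The points $(1:\zeta_3^{\pm1}:\zeta_3^{\mp1})$ lie on $F_n$ and are
fixed by $\tau$. Their images under $\rho$ are distinct, since
$U_1/U_2$ takes the values $\zeta_3^{\pm(2r+s)/d}$ there. The pencil
with these two base points has degree at most $2(r+2s)-2$ on $Y_{r,s}$.
Its degree on $C$ is at most $\lfloor(2r+4s-2)/3\rfloor=\kappa$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $\phi$ be a nonconstant function on $C$ of degree $\delta<N/12$.
Then either $\delta\ge\min(r,\kappa)$, or else $N>6(r+s)$ and
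$\delta\ge r+s-3$.
\end{proposition}

\begin{proof}
The degree of $\phi$ on $F_n$ is $3m\delta<n^2/4$. Write $\phi=P/Q$ as
in Lemma~\ref{lem:pencil}, and put $h=de$. The inequalities of that
lemma become
\begin{equation}\label{eq:h}
 h<N/2,\qquad 3\delta\ge h-h^2/N .
\end{equation}
Note that $4N-3(r+s)^2=(r-s)^2>0$. Suppose that $h\ge3(r+s)$. Then
$N>6(r+s)$. Since $x-x^2/N$ is increasing for $x<N/2$,
\[
 3\delta\ge3(r+s)-\frac{9(r+s)^2}{N}>3(r+s)-12 .
\]
This gives the second alternative. From now on let $h<3(r+s)$.

\smallskip
\noindent\emph{Step 1. The monomials of $P$ and $Q$.}
To a monomial $X^{i_1}Y^{i_2}Z^{i_3}$ of degree $e$ attach the vector
$z\in L\otimes\Q$ with entries $z_l=d(e/3-i_l)$, and put
$\|z\|=3\max_lz_l$. The vectors attached in this way to $U_1,U_2,U_3$
are
\[
 w_1=\tfrac13(r-s,\,r+2s,\,-2r-s),\quad
 w_2=\tfrac13(-2r-s,\,r-s,\,r+2s),\quad w_3=-w_1-w_2 .
\]
The forms $P$ and $Q$ are semi-invariant with the same character. So
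the vectors of their monomials are congruent modulo $M$ and form a
$\tau$-stable set. They therefore lie in the lattice
$(1-\tau)^{-1}M=\Z[\tau]w_1$. As $P$ and $Q$ are coprime, some exponent
is zero. Hence $h$ is the largest value of $\|z\|$ on this set.

A real vector $z$ with sum zero has $\max_lz_l\ge|z|/\sqrt6$, where
$|z|$ is the Euclidean length. Also $|w_1|^2=2N/3$. So
$\|\xi w_1\|^2\ge N\xi\bar\xi$ for $\xi\in\Z[\tau]$. The inequality
$\|\xi w_1\|<3(r+s)$ thus forces $\xi\bar\xi<12$. The possible nonzero
norms are $1,3,4,7$ and $9$. Up to $\tau$ and sign, the corresponding
vectors are the following.
\[
\begin{array}{c|c|c|c}
 z & z\bmod M & \|z\| & \|-z\|\\ \hline
 w_1 & w_1 & r+2s & 2r+s\\
 w_1-w_2 & 0 & 3r & 3r+3s\\
 2w_1 & -w_1 & 2r+4s & 4r+2s\\
 2w_3-w_1 & w_1 & \max(r+5s,\,4r-s) & 5r+4s\\
 2w_1-w_3 & w_1 & 4r+5s & 5r+s\\
 3w_1 & 0 & 3r+6s & 6r+3s
\end{array}
\]
Since $r>s$, each class modulo $M$ contains at most two $\tau$-orbits
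with $\|z\|<3(r+s)$. The candidates are
\[
 \text{(i) }0\text{ and }w_1-w_2,\qquad
 \text{(ii) }-w_1\text{ and }2w_1,\qquad
 \text{(iii) }w_1\text{ and }2w_3-w_1 .
\]
For a given character, the forms supported on one orbit make up a space
of dimension at most one. So both orbits occur. After a M\"obius
transformation of $\phi$, we may assume that $P$ is supported on the
second orbit and $Q$ on the first.

In case (i), $\phi$ is a multiple of the function in
Lemma~\ref{lem:upper}(1), and $\delta=r$. In case (ii), $\phi$ is a
quotient as in Lemma~\ref{lem:upper}(2), because $-w_1=w_2+w_3$. So
$\delta\ge\kappa$.

\smallskip
\noindent\emph{Step 2. Case \textup{(iii)}.}
Here $h=\max(r+5s,4r-s)$. We have $h\ge3r+2$. This is clear if
$r\ge s+2$. If $r=s+1$, it holds because $s\ge2$. Up to scalars and a
common monomial factor,
\[
 P=U_2U_3^3+\lambda U_3U_1^3+\lambda^2U_1U_2^3,\qquad
 Q=U_1U_2U_3\,(U_1+\lambda U_2+\lambda^2U_3),\qquad\lambda^3=1 .
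\]
The first form defines a smooth quartic, so the base scheme of the
pencil in the torus has length at most four. Suppose that the original
form $P(X,Y,Z)$ vanishes at no cusp. Its divisor on $F_n$ has degree
$en=mh$, and at most $4m$ of these zeros are cancelled by $Q$. Hence
$3\delta\ge h-4\ge3r-2$, and $\delta\ge r$.

If $r\ne2s$, the vector $2w_3-w_1$ has a unique largest entry. Then $P$
restricts to a single monomial on each coordinate line, so it vanishes
at no cusp.

Let $r=2s$. Then $s=d$, $n=7d$, $N=7d^2$ and $h=7d$. The form $P$ is a
combination of $X^7,Y^7,Z^7$ whose coefficients are cube roots of
unity. If it vanishes at a cusp, say on $X=0$, then $\xi=(Y/Z)^7$
satisfies $\xi^3=-1$ and $\xi^d=-1$. So $d$ is odd. Since $3\nmid d$
and $N\ge19$, we have $d\ge5$. Now \eqref{eq:h} gives
$3\delta\ge7d-7\ge3r-2$, and again $\delta\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
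The formula for $D_n$ is Proposition~\ref{prop:gonD}. Let $\gamma$ be
the value asserted for $C$. By Lemma~\ref{lem:upper},
$\gon(C)\le\min(r,\kappa)$. The curves $C_{4,2}$ and $C_{6,2}$ have
genus four and eight, and every curve of genus $g$ has gonality at most
$\lfloor(g+3)/2\rfloor$. So $\gon(C)\le\gamma\le\min(r,\kappa)$ in all
cases.

If $s\ge3$ or $r\ge10$, then $N>12(r-1)\ge12(\gamma-1)$. The other
pairs are the following.
\[
\begin{array}{c|ccccccccc}
 (r,s)&(3,2)&(4,2)&(6,2)&(7,2)&(9,2)&(5,1)&(6,1)&(8,1)&(9,1)\\ \hline
 N&19&28&52&67&103&31&43&73&91\\
 \gamma&3&3&5&6&8&4&4&6&6
\end{array}
\]
Thus $N>12(\gamma-1)$ unless $(r,s)$ is $(3,2)$ or $(5,1)$.

Leave these two pairs aside, and suppose that $C$ has a nonconstant
function of degree at most $\gamma-1$. By
Proposition~\ref{prop:lower}, $N>6(r+s)$ and $\gamma\ge r+s-2$. Since
$\gamma\le r$, we get $s\le2$. The inequality $N>6(r+s)$ then gives
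$r\ge6$. If $s=1$, we have $\gamma\le\lceil2r/3\rceil\le r-2$. If
$s=2$, we have $\gamma\le r-1$. For $r=6$ this is the exceptional
value, and for $r\ge7$ it follows from
$\kappa=\lceil(2r+4)/3\rceil$. Both bounds contradict
$\gamma\ge r+s-2$.

The curves $C_{3,2}$ and $C_{5,1}$ are not hyperelliptic, by
Proposition~\ref{prop:autC}. It remains to show that $C_{5,1}$ is not
trigonal. The curve $Y_{5,1}$ has genus fifteen and $\rho(Y_{5,1})$ has
degree seven, so this plane curve is smooth. The holomorphic
differentials on $C_{5,1}$ therefore correspond to one eigenspace of
$\tau$ on the quartic forms. After renumbering the $T_i$, it has the
basis
\[
 (y_1,\dots,y_5)=(T_0^4,\ T_0^2T_1T_2,\ T_1^2T_2^2,\ T_0T_1^3,\ T_0T_2^3).
\]
So the canonical curve lies on the surface
\[
 y_1y_3=y_2^2,\qquad y_4y_5=y_2y_3
\]
in $\PP^4$. The open part $y_2\ne0$ of this surface is a
two-dimensional torus, and the rest consists of four lines. The surface
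is therefore irreducible of degree four. A trigonal canonical curve of
genus five lies on a cubic scroll that is contained in every quadric
through the curve \cite[Chapter~III]{ACGH}. No cubic scroll lies in our
surface, so $C_{5,1}$ is not trigonal.
\end{proof}

\section{The set of genera}\label{sec:genera}

Let $\mathcal M$ be the set of integers $m>1$ all of whose prime
factors are congruent to one modulo three. By unique factorization in
$\Z[\zeta_3]$, the admissible pairs have $N=d^2m$ with $3\nmid d$ and
$m\in\mathcal M$. If $m$ has $\nu$ distinct prime factors, each such
$(d,m)$ comes from exactly $2^{\nu-1}$ pairs. Put
\[
 \mathcal G_d=\Bigl\{\frac{d^2m-3d+2}{6}:m\in\mathcal M\Bigr\}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:C}]
(1) The curves $D_9,\dots,D_{21}$ have genera
\[
 3,\ 4,\ 5,\ 7,\ 8,\ 10,\ 12,\ 14,\ 16,\ 19,\ 21,\ 24,\ 27 .
\]
The set $\mathcal G_1$ contains $6,11,13,15,17,18,22,23,25,26$ and
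$28$, and $\mathcal G_2$ contains $20$. The number $9$ is not in
$\mathcal G_1$, since $55\notin\mathcal M$. The elements of
$\mathcal G_2$ are divisible by four, and those of $\mathcal G_d$ with
$d\ge4$ are at least $17$.

(2) The curves $D_n$ contribute $O(\sqrt x)$ genera up to $x$, so it
suffices to count the union of the $\mathcal G_d$. Let $\mathcal M(x)$
and $\mathcal G_d(x)$ be the counting functions of these sets. We have
\[
 \Bigl(1+\sum_{m\in\mathcal M}m^{-z}\Bigr)^2
 =\zeta(z)L(z,\chi_{-3})(1-3^{-z})\prod_{\ell\equiv2\ (3)}(1-\ell^{-2z}),
\]
and $L(1,\chi_{-3})=\pi/(3\sqrt3)$. The Landau--Selberg--Delange method
\cite[Chapter~II.5]{Ten} gives $\mathcal M(x)\sim c_0x/\sqrt{\log x}$.
For fixed $d$ it follows that
\[
 \mathcal G_d(x)\sim\frac{6c_0}{d^2}\,\frac{x}{\sqrt{\log x}} .
\]

Let $d\ne d'$ and $g\in\mathcal G_d\cap\mathcal G_{d'}$. No prime
$\ell\equiv2\pmod3$ with $\ell\nmid2dd'(d-d')$ divides $6g+3d-2$ or
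$6g+3d'-2$. This excludes two residue classes modulo each such prime.
By the upper bound sieve \cite[Chapter~2]{HR}, the number of these
$g\le x$ is $O_{d,d'}(x/\log x)$.

Since $m\ge7$, a genus $g\le x$ has $d^2m\le12x$. So for every $D\ge1$,
\[
 \sum_{d>D}\mathcal G_d(x)
 \le\sum_{D<d\le x^{1/4}}\mathcal M(12x/d^2)+\sum_{d>x^{1/4}}\frac{12x}{d^2}
 \ll\frac{x}{D\sqrt{\log x}}+x^{3/4}.
\]
Let $x$ and then $D$ tend to infinity. The constant in the asymptotic
formula is $6c_0\sum_{3\nmid d}d^{-2}=8\pi^2c_0/9$.

(3) Take $d=1$ and $N\in\mathcal M$ with $\nu\ge2$ distinct prime
factors. The $2^{\nu-1}$ curves $C_{r,s}$ with this $N$ have the same
genus. Since $4N=3r^2+(r+2s)^2$, the pair $(r,s)$ is determined by
either $r$ or $r+2s$. A given value of $\kappa$ allows at most two
values of $r+2s$. By Theorem~\ref{thm:B}, at most three of these curves
have the same gonality. So they fall into at least $2^{\nu-1}/3$
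isomorphism classes, and $\nu$ is arbitrary.
\end{proof}

\end{document}
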